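\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{^\star}
\newcommand{\lr}{^{\textup{lr}}}
\newcommand{\sem}{^{\textup{sp}}}
\newcommand{\sgn}{\mathsf{sign}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\what}{\widehat}
\newcommand{\cd}{\rightsquigarrow}
\newcommand{\cp}{\stackrel{p}{\to}}
\newcommand{\cas}{\stackrel{a.s.}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]

\title{What does a majority vote cost?\\
Short proofs for learning from many labelers}
\author{Claude}
\date{Autonomous unpublished manuscript}

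\begin{document}
\maketitle

\begin{abstract}
A classifier may be trained on every label that annotators supply, or only on
their majority vote. Cheng, Asi, and Duchi showed that the first choice is more
efficient when the model is right, that the second is more robust when it is
wrong, and that no estimator using the votes alone improves on its rate. We give
short, elementary proofs of these results. Both estimators fit a single soft
label, so one convexity argument yields both limit laws. A majority vote
thresholds a sample median, so two bounds on $\tanh$ yield its Fisher
information. The same convexity argument handles estimated links, with
Cauchy--Schwarz replacing entropy bounds. We also make the regularity conditions
explicit and correct a constant and a centering in the original statements.
\end{abstract}

\section{Introduction}

Datasets often record one label per example even when many people labeled it.
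Cheng, Asi, and Duchi~\cite{CAD}, henceforth CAD, quantify the effect of this
practice on linear classification with $m$ labelers. For Gaussian covariates, a
correctly specified fit to all labels estimates the classifier's direction with
asymptotic variance of order $1/m$, while a mis-specified fit has variance of
constant order. A fit to majority votes has variance of order $1/\sqrt m$ in
either case, and this order is optimal given the votes.

This comparison is the main result of CAD. Its formal statement consists of their
two master theorems (Theorems 1 and 2), the large-$m$ evaluation of the second
(Proposition 3), and the matching information bound (Theorem 3). We reprove all
of these, along with their one remaining theorem, on estimated links (Theorem 4).
We use no result of CAD. The only outside inputs are textbook limit theorems,
Hoeffding's inequality, and the fact that pointwise convergence of convex
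functions is locally uniform.

\subsection{Problem formulation}

Fix $d\ge2$ and $\theta\opt=t\opt u\in\R^d$, where $t\opt>0$ and $\|u\|=1$. A
\emph{link} is a function $\sigma:\R\to[0,1]$ with $\sigma(0)=\frac12$ for which
$\sigma(t)-\frac12$ has the sign of $t$. It is \emph{symmetric} if
$\sigma(t)+\sigma(-t)=1$, as is the logistic link $\sigma\lr(t)=1/(1+e^{-t})$.
We observe $n$ independent copies of $(X,Y_1,\dots,Y_m)$. Given $X$, the labels
$Y_j\in\{\pm1\}$ are independent, and
\[
 \P(Y_j=1\mid X)=\sigma_j\opt(\ip{\theta\opt}{X})
\]
for links $\sigma_j\opt$ with average
$\bar\sigma_m=\frac1m\sum_j\sigma_j\opt$. Let $Y^+$ be the majority label, with
ties broken by a fair coin. Let $\rho_m(t)$ be the probability that $Y^+=\sgn(t)$
given $\ip{\theta\opt}{X}=t$, with $\rho_m(0)=\frac12$. The following
assumption of CAD is in force throughout.

\begin{assumption}\label{as:x}
The covariance $\Sigma$ of $X$ is nonsingular, and $X=Zu+W$, where $Z$ and $W$ are
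independent and centered and $\ip{W}{u}=0$.
\end{assumption}

\noindent
Thus $\Gamma=\E[WW^\top]=(I-uu^\top)\Sigma(I-uu^\top)$ is positive definite on
$u^\perp$.

\paragraph{Estimators.}
A nondecreasing model link $\sigma$ defines the loss
$\ell_{\sigma,\theta}(y\mid x)=-\int_0^{y\ip{\theta}{x}}\sigma(-v)\,dv$. The
multi-label estimator minimizes its average over all $nm$ labels, and the
majority-vote estimator minimizes its average over the $n$ votes. Define the
\emph{soft label}
\[
 S=\frac1m\sum_{j=1}^m\ind\{Y_j=1\}\quad\text{(multi-label)},
 \qquad S=\ind\{Y^+=1\}\quad\text{(majority vote)}.
\]
In both cases the estimator $\what\theta_n$ minimizes the sample mean of
\[
 \ell_\theta=S\,\ell_{\sigma,\theta}(1\mid X)+(1-S)\,\ell_{\sigma,\theta}(-1\mid X).
\]
We write $\what u_n=\what\theta_n/\|\what\theta_n\|$ for its direction.

\subsection{Summary of results and implications}

Table~\ref{tab} matches our results with those of CAD and lists what each proof
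replaces.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llp{4.4cm}p{4.1cm}@{}}
\toprule
CAD & Here & Original argument & Present argument\\
\midrule
Thms.~1, 2 & Thm.~\ref{thm:master} & General M-estimation theorems; two covariance
calculations & One soft label; convexity and a variance bound\\[3pt]
Prop.~3 & Prop.~\ref{prop:mv} & Berry--Esseen bounds; an iterated limit &
Pointwise central limit theorem; domination\\[3pt]
Thm.~3 & Thm.~\ref{thm:fisher} & Binomial identities; Stirling's formula; blockwise
Riemann sums & Density of a median; two bounds on $\tanh$\\[3pt]
Thm.~4 & Thm.~\ref{thm:sp} & Symmetrization; covering and bracketing; Donsker classes &
Integration by parts; Cauchy--Schwarz\\
\bottomrule
\end{tabular}
\caption{The results and the tools behind them.}\label{tab}
\end{table}

\paragraph{Relation to the original statements.}
We recover the exact limiting covariances, for distinct labelers, for odd and even
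$m$, and for every noise exponent. We depart from the printed statements in three
respects, in each of which they cannot hold as written.
\begin{enumerate}
\item We state hypotheses that CAD's proofs use tacitly: monotonicity and
regularity of the model link (Section~\ref{sec:master}), and finiteness of one
integral (Section~\ref{sec:robust}). We also omit the side claim $t_1=t\opt$ from
their Proposition 3.
\item The constants in their Theorem 3 need a factor $2^{\beta-1}$
(Section~\ref{sec:fisher}).
\item The unnormalized estimator in their Theorem 4 needs a random centering
(Section~\ref{sec:sp}).
\end{enumerate}
None of these changes affects the comparison of rates.

\subsection{Related work}

The model, the theorems, and the reduction to a scalar calibration equation are
due to CAD, and we know of no other proofs of their theorems. Cheng and
Duchi~\cite{CD} subsequently studied a different question, the consistency of
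surrogate losses under aggregation. That convex regression with the wrong link
recovers the right direction goes back to Li and Duan~\cite{LD}.

Our tools are classical. Lemma~\ref{lem:convex} is the convexity method of Hjort
and Pollard~\cite{HP}, who describe its earlier history, and
Theorem~\ref{thm:master} applies it in the standard way. The change of variables
in Lemma~\ref{lem:scale} and the use of Hoeffding's inequality are taken from CAD.
The relation between binomial tails and order statistics is standard~\cite{DN};
CAD reach the same density formula by a telescoping sum. The equivalence of $2k$
and $2k-1$ voters is folklore, and the deletion argument we use for it appears, for
example, in~\cite{Liu}. The averaging identity in Lemma~\ref{lem:link} is familiar
from proofs of Sobolev inequalities. Our contribution is to show that these tools
suffice, chiefly through the domination bound~\eqref{eq:dom} and
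Lemma~\ref{lem:link}.

\paragraph{Notation.}
We write $\P_n$ for the sample mean, $\P$ for the population mean, and
$\G_n=\sqrt n(\P_n-\P)$. Applied to a data-dependent function, $\P$ holds that
function fixed. The standard normal distribution function is $\Phi$, the
pseudoinverse of $\Gamma$ is $\Gamma^\dagger$, weak convergence is $\cd$, and
$a_m\sim b_m$ means $a_m/b_m\to1$. An estimator is any measurable choice of
minimizer, defined arbitrarily when none exists.

\section{Label aggregation with a general link}

We first find the limit law of both estimators for fixed $m$, and then let $m$ grow.

\subsection{Master result}\label{sec:master}

Define the residual, the score, and the calibration function by
\[
 r(v)=(1-S)\sigma(v)-S\sigma(-v),\qquad
 \psi_\theta=r(\ip{\theta}{X})X,\qquad h(t)=\E[Z\,r(tZ)].
\]
The functions $r$ and $h$ are nondecreasing, and $|r|\le1$. The loss
$\ell_\theta=\int_0^{\ip{\theta}{X}}r(v)\,dv$ is therefore convex in $\theta$,
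with subgradient $\psi_\theta$.

\paragraph{Regularity.}
Let $t_m>0$ be a zero of $h$ such that $\sigma$ is almost surely differentiable at
$\pm t_mZ$, and put
\[
 R=r(t_mZ),\qquad D=r'(t_mZ)\ge0.
\]
We call $t_m$ \emph{regular} if $\E[DZ^2]>0$ and one may differentiate under the
expectation, meaning that $\theta\mapsto\E\psi_\theta$ has the finite derivative
$\E[DXX^\top]$ at $t_mu$. These conditions are easy to check.

\begin{lemma}\label{lem:regular}
Let $\sigma$ be Lipschitz. If $\sigma(\pm\infty)=\frac12\pm c$ and
$\E[ZS]<c\,\E|Z|$, then $h$ has a positive zero. A positive zero $t_m$ is regular
whenever $\sigma$ is almost surely differentiable at $\pm t_mZ$ and $\E[DZ^2]>0$.
\end{lemma}
\begin{proof}
Every labeler favors $\sgn(Z)$, so $\E[S\mid Z]-\frac12$ has the sign of $Z$. Hence
$h(0)=\E[Z(\frac12-S)]<0$. Moreover, $h$ is continuous and
$h(\infty)=c\,\E|Z|-\E[ZS]>0$. The second claim follows by dominated convergence,
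since difference quotients of $\psi_\theta$ are bounded by a multiple of $\|X\|^2$.
\end{proof}

\noindent
For the logistic or probit model link, for example, a regular zero exists unless
$S$ is noiseless, that is, equal to $\ind\{Z>0\}$ almost surely on $\{Z\ne0\}$.

CAD's printed assumption asks only for the limits $\frac12\pm c$ and
differentiability almost everywhere. Their proofs also use convexity and a regular
zero, and the conclusions can fail without these. For instance, take $Z$ uniform on
$\{\pm1\}$ and all links symmetric. Then $h(t)=\sigma(t)-\E[S\mid Z=1]$, which can
have several zeros if $\sigma$ is not monotone, an interval of zeros if $\sigma$
has a flat piece, and no zero if $c$ is small. If instead $Z$ is Gaussian and
$\sigma$ jumps, the jump contributes to the Hessian but not to $\E[DXX^\top]$.

\paragraph{Asymptotic normality.}
One statement covers both estimators; we prove it in Appendix~\ref{app:master}.

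\begin{theorem}\label{thm:master}
Let $t_m$ be a regular zero of $h$. Then it is the only zero, $t_mu$ is the only
minimizer of $\E\ell_\theta$, and $\what\theta_n\cas t_mu$. Moreover,
\begin{align}
 \sqrt n(\what\theta_n-t_mu)&\cd\normal(0,\Omega),&
 \Omega&=\frac{\E[R^2Z^2]}{\E[DZ^2]^2}\,uu^\top
        +\frac{\E[R^2]}{\E[D]^2}\,\Gamma^\dagger,\label{eq:theta}\\
 \sqrt n(\what u_n-u)&\cd\normal(0,C_m\Gamma^\dagger),&
 C_m&=\frac{\E[R^2]}{t_m^2\,\E[D]^2}.\label{eq:u}
\end{align}
\end{theorem}

Conditioning on $Z$ turns these into CAD's formulas. With $\varphi=\E[S\mid Z]$,
their Hessian term is
\[
 \mathsf{he}(Z)=\E[D\mid Z]=(1-\varphi)\sigma'(t_mZ)+\varphi\,\sigma'(-t_mZ).
\]
For the multi-label estimator, $R$ is affine in an average of conditionally
independent Bernoulli variables. So $\E[R^2\mid Z]=\mathsf{le}(Z)^2+\bar v(Z)/m$, where
\begin{align*}
 \mathsf{le}(Z)&=\E[R\mid Z]=(1-\varphi)\sigma(t_mZ)-\varphi\,\sigma(-t_mZ),\\
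 \bar v(Z)&=\bigl(\sigma(t_mZ)+\sigma(-t_mZ)\bigr)^2\,
   \frac1m\sum_{j=1}^m\sigma_j\opt(t\opt Z)\bigl(1-\sigma_j\opt(t\opt Z)\bigr).
\end{align*}
This gives their Theorem 1. For majority vote, $|R|$ equals $\sigma(-t_m|Z|)$ when
the vote is right and $\sigma(t_m|Z|)$ when it is wrong. So
\[
 \E[R^2\mid Z]=\sigma(-t_m|Z|)^2\rho_m(t\opt Z)+\sigma(t_m|Z|)^2(1-\rho_m(t\opt Z)),
\]
which gives their Theorem 2.

\subsection{Robustness with many labelers}\label{sec:robust}

\paragraph{Multi-label estimator.}
If the labelers share one link, then $t_m$, $\mathsf{he}$, $\mathsf{le}$, and
$\bar v$ do not depend on $m$. When that link is symmetric and equals $\sigma$, we
have $t_m=t\opt$ and $\mathsf{le}=0$, so $C_m$ is proportional to $1/m$. When
$\E[\mathsf{le}(Z)^2]>0$, the variance $C_m$ stays bounded away from zero.

\paragraph{Majority-vote estimator.}
Here we use CAD's conditions on the margin and on the labelers.

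\begin{assumption}\label{as:z}
The variable $|Z|$ has a density $p$. For some $\beta>0$, the function
$z^{1-\beta}p(z)$ is bounded on $(0,\infty)$ and tends to $c_Z\in(0,\infty)$ as
$z\downarrow0$.
\end{assumption}

\begin{assumption}\label{as:links}
There are $\gamma,\kappa>0$ such that
\textup{(i)} $\sqrt m(\bar\sigma_m(w/\sqrt m)-\frac12)\to\gamma w$ for each $w\in\R$;
\textup{(ii)} $|\bar\sigma_m(t)-\frac12|\ge\kappa\min\{|t|,1\}$ for all $t$ once $m$
is large; and
\textup{(iii)} $\sup_j|\sigma_j\opt(t)-\frac12|\to0$ as $t\to0$.
\end{assumption}

\begin{proposition}\label{prop:mv}
Let Assumptions~\ref{as:z} and~\ref{as:links} hold. Let $\sigma$ be symmetric, with
\[
 K_0=\int_0^\infty w^\beta\sigma(-w)\,dw\quad\text{and}\quad
 K_1=\int_0^\infty w^{\beta-1}\sigma'(w)\,dw
\]
finite and positive. For majority vote, $h$ has a positive zero $t_m$ for all large
$m$, and
\[
 t_m\sim a\,t\opt\sqrt m,\qquad C_m\sim b\,(t\opt\sqrt m)^{\beta-2},
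\]
where the positive constants are given by
$a^{\beta+1}=K_0/\int_0^\infty w^\beta\Phi(-2\gamma w)\,dw$ and
\[
 b=\frac{a^{2\beta-2}}{c_ZK_1^2}\int_0^\infty w^{\beta-1}
 \Bigl[\sigma(-aw)^2+(1-2\sigma(-aw))\Phi(-2\gamma w)\Bigr]dw.
\]
If $\sigma$ is Lipschitz, then $t_m$ is automatically regular.
\end{proposition}

\noindent
The proof is in Appendix~\ref{app:mv}. With Theorem~\ref{thm:master}, this gives
CAD's Proposition 3, whose logistic case has $\gamma=\frac14$. They do not list
$K_0<\infty$, but $K_0$ appears in their formula for $a$, and we show that its
finiteness is necessary. Their side claim $t_1=t\opt$ cannot hold for a general
link, because replacing $\sigma(v)$ by $\sigma(2v)$ halves every $t_m$.

\section{Fundamental limits of majority vote}\label{sec:fisher}

Suppose now that every $\sigma_j\opt$ is logistic, and let $\mathsf I_m$ be the
Fisher information about $\theta\opt$ in one observation $(X,Y^+)$.

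\begin{theorem}\label{thm:fisher}
Let Assumption~\ref{as:z} hold, and put
$M_s=\int_0^\infty\frac{z^se^{-z^2}}{\Phi(z)\Phi(-z)}\,dz$. Then
$\mathsf I_m=A_m\,uu^\top+B_m\Gamma$, where, as $m\to\infty$,
\[
 A_m\sim 2^{\beta-1}\,\frac{c_ZM_{\beta+1}}{\pi}\,
        \frac{(t\opt\sqrt m)^{-\beta}}{(t\opt)^2},\qquad
 B_m\sim 2^{\beta-1}\,\frac{c_ZM_{\beta-1}}{4\pi}\,
        \frac{(t\opt\sqrt m)^{2-\beta}}{(t\opt)^2}.
\]
\end{theorem}

\noindent
We prove this in Appendix~\ref{app:fisher}. CAD's constants lack the factor
$2^{\beta-1}$, which is lost in the substitution $z=tw/2$ that ends their
calculation. The two versions agree when $\beta=1$, as for Gaussian covariates.

The information bound for the direction $u$ is
$((t\opt)^2B_m)^{-1}\Gamma^\dagger$, which has order $(t\opt\sqrt m)^{\beta-2}$.
By Proposition~\ref{prop:mv}, the majority-vote estimator attains this order even
with the wrong model link. The bound for the length $t\opt$ is $A_m^{-1}$, which
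grows as $m^{\beta/2}$.

\section{Semi-parametric estimation}\label{sec:sp}

Finally, we let the links be estimated, possibly from the same data. Normalize
$t\opt=1$. For $\vec\sigma=(\sigma_1,\dots,\sigma_m)$, set
\[
 \ell_{\vec\sigma,\theta}=\frac1m\sum_j\ell_{\sigma_j,\theta}(Y_j\mid X),\qquad
 L(\theta,\vec\sigma)=\P\ell_{\vec\sigma,\theta},\qquad
 \Delta(\vec\sigma)^2=\sum_j\P\bigl[(\sigma_j(Z)-\sigma_j\opt(Z))^2\bigr].
\]
Given estimates $\vec\sigma_n$, let $\what\theta_n\sem$ minimize
$\P_n\ell_{\vec\sigma_n,\theta}$, and let $\what u_n\sem$ be its direction. The
hypotheses are again those of CAD.

\begin{assumption}\label{as:sp}
The vectors $\vec\sigma\opt$ and $\vec\sigma_n$ belong to a class of $m$-tuples of
nondecreasing, symmetric, $\mathsf L$-Lipschitz links, and
$\Delta(\vec\sigma_n)\cp0$. Within this class,
$\nabla^2_\theta L(\theta,\vec\sigma)\to\nabla^2_\theta L(u,\vec\sigma\opt)$ as
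$\|\theta-u\|+\Delta(\vec\sigma)\to0$.
\end{assumption}

\begin{theorem}\label{thm:sp}
Let Assumption~\ref{as:sp} hold, let $\E\|X\|^4<\infty$, and let $|Z|$ have a
density that is positive on $(0,\infty)$. There are random scalars $\tau_n\cp1$
for which $\sqrt n(\what\theta_n\sem-\tau_nu)$ is asymptotically normal, and
\[
 \sqrt n(\what u_n\sem-u)\cd\normal\left(0,\;
 \frac{\sum_j\E[\sigma_j\opt(Z)(1-\sigma_j\opt(Z))]}
      {\bigl(\sum_j\E[(\sigma_j\opt)'(Z)]\bigr)^2}\,\Gamma^\dagger\right).
\]
\end{theorem}

\noindent
The proof is in Appendix~\ref{app:sp}. CAD's proof also centers at a random multiple
of $u$, although their statement centers at $u$. The multiple is needed. If the
true links are logistic and their estimates are $\sigma\lr(\alpha_n\,\cdot)$ with
$\alpha_n=1-n^{-1/4}$, then $\what\theta_n\sem$ is the maximum likelihood estimator
divided by $\alpha_n$, and $\sqrt n\|\what\theta_n\sem-u\|$ diverges.

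\section{Discussion}

The proofs separate the two limits in the problem. The limit in $n$ uses only
convexity and the independence of $(Z,S)$ from $W$. Theorem~\ref{thm:master}
therefore holds, with the same proof, for any fixed rule that maps the $m$ labels to
a number $S\in[0,1]$, such as a weighted vote. The limit in $m$ is a
one-dimensional calculation on margins of order $m^{-1/2}$. Like CAD, we take these
limits in succession with $d$ fixed, and we do not address their joint behavior.

\appendix

\section{Technical lemmas}

If finite convex functions on $\R^d$ converge on a dense set to a finite convex
function, then they converge to it uniformly on compact
sets~\cite[Thm.~10.8]{Rock}. By passing to subsequences, the same holds for random
convex functions and convergence in probability~\cite[Lemma~1]{HP}.

\begin{lemma}\label{lem:convex}
Let $F_n:\R^d\to\R$ be random convex functions, and let $\what x_n$ minimize $F_n$
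whenever a minimizer exists.
\begin{enumerate}
\item[(a)] If $F_n(x)\cas F(x)$ for each $x$, where $F$ is a fixed finite convex
function with unique minimizer $x_0$, then $\what x_n\cas x_0$.
\item[(b)] Suppose $F_n$ has subgradients $\Psi_n(x)=G_n+Hx+o_P(1)$ for each $x$,
where $G_n=O_P(1)$ and $H\succ0$ is fixed. Then $\what x_n=-H^{-1}G_n+o_P(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A convex function that is larger everywhere on a sphere than at its center attains
its minimum, and does so only inside the sphere. Together with locally uniform
convergence, this proves (a).

For (b), let $Q_n(x)=F_n(x)-F_n(0)-\ip{G_n}{x}$. For each $k\ge1$, the subgradient
inequality gives
\[
 \frac1k\sum_{i=0}^{k-1}\ip{\Psi_n(ix/k)-G_n}{x}\le Q_n(x)\le
 \frac1k\sum_{i=1}^{k}\ip{\Psi_n(ix/k)-G_n}{x}.
\]
The two bounds tend in probability to $\frac12(1\mp\frac1k)x^\top Hx$. Thus
$Q_n(x)\cp\frac12x^\top Hx$, pointwise and hence uniformly on compact sets. The
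quadratic $\ip{G_n}{x}+\frac12x^\top Hx$ has minimizer $-H^{-1}G_n=O_P(1)$ and rises
by at least $\lambda_{\min}(H)\epsilon^2/2$ on the sphere of radius $\epsilon$ about
it. So $\what x_n$ lies inside that sphere with probability tending to one.
\end{proof}

\begin{lemma}\label{lem:scale}
Let Assumption~\ref{as:z} hold and $\lambda_m\to\infty$. Suppose $f_m\to f$ almost
everywhere on $(0,\infty)$ and $|f_m|\le\bar f$, where
$\int_0^\infty w^{\beta-1}\bar f(w)\,dw<\infty$. Then
\[
 \lambda_m^\beta\,\E f_m(\lambda_m|Z|)\to c_Z\int_0^\infty w^{\beta-1}f(w)\,dw.
\]
\end{lemma}
\begin{proof}
The left side equals
$\int_0^\infty w^{\beta-1}f_m(w)\,(w/\lambda_m)^{1-\beta}p(w/\lambda_m)\,dw$, to
which dominated convergence applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:master}}\label{app:master}

The law of the labels given $X$ depends only on $Z$, so $(Z,S)$ is independent of
the centered vector $W$. For any function $\xi$ of $(Z,S)$ for which the
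expectations exist,
\begin{equation}\label{eq:split}
 \E[\xi X]=\E[\xi Z]\,u,\qquad
 \E[\xi XX^\top]=\E[\xi Z^2]\,uu^\top+\E[\xi]\,\Gamma.
\end{equation}

\paragraph{Consistency.}
Put $\theta_0=t_mu$ and $H=\E[DXX^\top]$. By~\eqref{eq:split} and regularity,
$\E\psi_{tu}=h(t)u$ and $H\succ0$. The subgradient $\E\psi_\theta$ of the convex
function $\E\ell_\theta$ thus vanishes at $\theta_0$ and has a positive definite
derivative there, so $\theta_0$ is the only minimizer. Any other zero of $h$ would
give another minimizer. The strong law and Lemma~\ref{lem:convex}(a) now yield
$\what\theta_n\cas\theta_0$.

\paragraph{Asymptotic normality.}
Fix $x$ and let $\theta_n=\theta_0+x/\sqrt n$. The score is bounded by $\|X\|$ and is
almost surely continuous at $\theta_0$, so
\begin{equation}\label{eq:var}
 \E\|\G_n(\psi_{\theta_n}-\psi_{\theta_0})\|^2
 \le\E\|\psi_{\theta_n}-\psi_{\theta_0}\|^2\to0.
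\end{equation}
Hence $F_n(x)=n\P_n\ell_{\theta_0+x/\sqrt n}$ has subgradient
\[
 \G_n\psi_{\theta_n}+\sqrt n\,\P\psi_{\theta_n}=\G_n\psi_{\theta_0}+Hx+o_P(1).
\]
Lemma~\ref{lem:convex}(b) and the central limit theorem give
\[
 \sqrt n(\what\theta_n-\theta_0)=-H^{-1}\G_n[RX]+o_P(1)
 \cd\normal\bigl(0,H^{-1}\E[R^2XX^\top]H^{-1}\bigr).
\]
By~\eqref{eq:split} with $\xi=D$ and $\xi=R^2$, this covariance is $\Omega$. The map
$\theta\mapsto\theta/\|\theta\|$ has derivative $(I-uu^\top)/t_m$ at $\theta_0$, so
the delta method gives~\eqref{eq:u}. \qed

\section{Proof of Proposition~\ref{prop:mv}}\label{app:mv}

Put $\lambda=t\opt\sqrt m$, $U=\lambda|Z|$, and $\mathcal E=\ind\{Y^+\ne\sgn(Z)\}$.
Symmetry of $\sigma$ gives
\begin{equation}\label{eq:res}
 r(tZ)=\sgn(Z)\bigl(\mathcal E-\sigma(-t|Z|)\bigr).
\end{equation}

\paragraph{The probability of a wrong vote.}
Given $\ip{\theta\opt}{X}=w/\sqrt m$, the sum $m^{-1/2}\sum_jY_j$ has mean tending to
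$2\gamma w$ and variance tending to $1$, by parts (i) and (iii) of
Assumption~\ref{as:links}. Its terms are bounded by $m^{-1/2}$, so Lindeberg's
central limit theorem applies. This theorem, and Hoeffding's inequality with
part (ii), give respectively
\[
 1-\rho_m(w/\sqrt m)\to\Phi(-2\gamma|w|),\qquad
 1-\rho_m(w/\sqrt m)\le e^{-2\kappa^2\min\{w^2,m\}}.
\]
The same limit and bound hold for $\E[\mathcal E\mid U=w]$, which is a weighted
average of the two values $1-\rho_m(\pm w/\sqrt m)$. Therefore, if $f_m\to f$ almost
everywhere and $|f_m(w)|\le1+w$,
\begin{equation}\label{eq:wrong}
 \lambda^\beta\,\E[\mathcal Ef_m(U)]\to
 c_Z\int_0^\infty w^{\beta-1}f(w)\Phi(-2\gamma w)\,dw.
\end{equation}
Indeed, the event $U>\sqrt m$ contributes at most
$\lambda^\beta(1+\lambda\E|Z|)e^{-2\kappa^2m}\to0$, and Lemma~\ref{lem:scale} applies
to the rest with $\bar f(w)=(1+w)e^{-2\kappa^2w^2}$.

\paragraph{The zero of $h$.}
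For fixed $\alpha>0$, equations~\eqref{eq:res} and~\eqref{eq:wrong} and
Lemma~\ref{lem:scale} give
\[
 \lambda^{\beta+1}h(\alpha\lambda)=\lambda^\beta\,\E[U\mathcal E-U\sigma(-\alpha U)]
 \to c_ZK_0\bigl(a^{-\beta-1}-\alpha^{-\beta-1}\bigr).
\]
The limit has the sign of $\alpha-a$. The function $h$ is nondecreasing, and it is
continuous on $(0,\infty)$ because $Z$ has a density and $\sigma$ has at most
countably many jumps. So $h$ has a zero $t_m$ for large $m$, and
$a_m:=t_m/\lambda\to a$. (If $K_0$ were infinite, Fatou's lemma would make the limit
$-\infty$ for every $\alpha$, ruling out $t_m=O(\sqrt m)$.)

\paragraph{The variance.}
By~\eqref{eq:res},
\[
 R^2=\sigma(-a_mU)^2+\mathcal E\,(1-2\sigma(-a_mU)),\qquad D=\sigma'(t_m|Z|).
\]
Apply Lemma~\ref{lem:scale} with $\bar f(w)=\sigma(-aw/2)$ to the first term of
$R^2$, and~\eqref{eq:wrong} to the second. This shows that $\lambda^\beta\E[R^2]$
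tends to $c_Z$ times the integral in the definition of $b$. Lemma~\ref{lem:scale}
also gives $t_m^\beta\,\E[D]\to c_ZK_1$. Substitution in~\eqref{eq:u} yields
$C_m\sim b\lambda^{\beta-2}$.

Finally, a Lipschitz link has $\sigma'>0$ on a set of positive measure in every
interval $(0,\epsilon)$, and $p>0$ near zero. So $\E[DZ^2]>0$, and $t_m$ is regular
by Lemma~\ref{lem:regular}. \qed

\section{Proof of Theorem~\ref{thm:fisher}}\label{app:fisher}

\paragraph{Majority vote as a median.}
Let $\varphi_m(v)=\P(Y^+=1\mid\ip{\theta\opt}{X}=v)$ and $N=2k=2\lceil m/2\rceil$.
Deleting one of $2k$ votes at random preserves a strict majority and breaks a tie
fairly, so $\varphi_{2k}=\varphi_{2k-1}$. Generate $2k-1$ votes by setting $Y_j=1$
when $\zeta_j\le v$, for independent standard logistic variables $\zeta_j$. Then
$\varphi_m$ is the distribution function of their median, whose density is
proportional to
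\[
 \bigl[\sigma\lr(v)(1-\sigma\lr(v))\bigr]^{k-1}(\sigma\lr)'(v)=(2\cosh(v/2))^{-N}.
\]
Thus $F_N(z)=\varphi_m(2z/\sqrt N)$ has the even density $f_N=g_N/\int_\R g_N$, where
$g_N(z)=\cosh(z/\sqrt N)^{-N}$.

Put $J_N=f_N^2/(F_N(1-F_N))$ and $\lambda=t\opt\sqrt N/2$. The information in a
Bernoulli observation gives
\[
 \mathsf I_m=\E\left[\frac{\varphi_m'(t\opt Z)^2}
   {\varphi_m(t\opt Z)(1-\varphi_m(t\opt Z))}XX^\top\right]
 =\frac{\lambda^2}{(t\opt)^2}\,\E\bigl[J_N(\lambda|Z|)XX^\top\bigr].
\]
By~\eqref{eq:split}, this has the asserted form, with
\begin{equation}\label{eq:AB}
 (t\opt)^2A_m=\E[(\lambda Z)^2J_N(\lambda|Z|)],\qquad
 (t\opt)^2B_m=\lambda^2\,\E[J_N(\lambda|Z|)].
\end{equation}

\paragraph{Large $m$ behavior.}
For $z\ge0$, concavity of $\tanh$ gives
\[
 \tanh z\;\le\;-(\log g_N)'(z)=\sqrt N\tanh(z/\sqrt N)\;\le\;z.
\]
Integrating, $e^{-z^2/2}\le g_N(z)\le1/\cosh z$. Hence $\int_\R g_N\ge\sqrt{2\pi}>2$
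and $f_N(z)\le e^{-z}$. Since $g_N(z)\to e^{-z^2/2}$, dominated convergence gives
$f_N\to\Phi'$ and $F_N\to\Phi$, and therefore
\[
 J_N(z)\to\frac{e^{-z^2}}{2\pi\,\Phi(z)\Phi(-z)}.
\]
The upper bound on $-(\log g_N)'$ also shows that $f_N\ge f_N(z)/e$ on
$[z,z+\frac1{1+z}]$. So $1-F_N(z)\ge f_N(z)/(e(1+z))$, and as $F_N(z)\ge\frac12$,
\begin{equation}\label{eq:dom}
 J_N(z)\le2e(1+z)f_N(z)\le2e(1+z)e^{-z}.
\end{equation}
Lemma~\ref{lem:scale} now applies to both expectations in~\eqref{eq:AB}, giving
\[
 (t\opt)^2A_m\sim\frac{c_ZM_{\beta+1}}{2\pi}\,\lambda^{-\beta},\qquad
 (t\opt)^2B_m\sim\frac{c_ZM_{\beta-1}}{2\pi}\,\lambda^{2-\beta}.
\]
The theorem follows because $\lambda\sim t\opt\sqrt m/2$. \qed

\section{Proof of Theorem~\ref{thm:sp}}\label{app:sp}

We need one further lemma, which controls the error in the links however it depends
on the data.

\begin{lemma}\label{lem:link}
Let $\E\|X\|^4<\infty$ and $V_n=\ip{\theta_n}{X}$ for a bounded deterministic
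sequence $\theta_n$. Let $e_n:\R\to[-1,1]$ be random $K$-Lipschitz functions with
$e_n(s)\cp0$ for each $s$. Then $\G_n[e_n(V_n)X]\cp0$.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1]$, and let $k_0=\ind_{[0,\delta]}$ and
$k_1(s)=(1-s/\delta)k_0(s)$. Integration by parts gives
\[
 e_n(v)=\frac1\delta\int e_n(s)k_0(s-v)\,ds-\int e_n'(s)k_1(s-v)\,ds.
\]
Put $T_i=\int(1+s^2)\|\G_n[k_i(s-V_n)X]\|^2\,ds$. By Fubini's theorem and
Cauchy--Schwarz,
\[
 \|\G_n[e_n(V_n)X]\|\le
 \frac1\delta\Bigl(T_0\int\frac{e_n(s)^2}{1+s^2}\,ds\Bigr)^{1/2}+K(\pi T_1)^{1/2}.
\]
The $T_i$ do not involve $e_n$, so bounding variances by second moments gives
\[
 \E T_i\le\E\Bigl[\|X\|^2\int_{V_n}^{V_n+\delta}(1+s^2)\,ds\Bigr]\le C\delta,
\]
with $C$ independent of $n$ and $\delta$. Also
$\E\int e_n(s)^2/(1+s^2)\,ds\to0$ by dominated convergence. The first term of the
bound is therefore $o_P(1)$, and the second has mean at most $K\sqrt{\pi C\delta}$.
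Let $\delta\downarrow0$.
\end{proof}

\paragraph{Reduction to one link.}
Let $g$ and $g_n$ be the averages of the true and the estimated links, and let $S$ be
the fraction of positive labels. By symmetry of the links,
$\nabla_\theta\ell_{\vec\sigma_n,\theta}=(g_n(\ip{\theta}{X})-S)X$. Let $h$,
$\psi_\theta$, and $H$ refer to the model link $g$. Then $h(1)=0$, with $R=g(Z)-S$
and $D=g'(Z)$. This zero is regular by Lemma~\ref{lem:regular}, because $|Z|$ has a
positive density and $g'$ is even and not almost everywhere zero. By
Theorem~\ref{thm:master}, it is the only zero of the nondecreasing function $h$.

\paragraph{The centering.}
The function $|g_n-g|$ is even and Lipschitz, uniformly in $n$, and $|Z|$ gives
positive mass to every interval in $(0,\infty)$. So $\Delta(\vec\sigma_n)\cp0$ forces
$g_n(s)\cp g(s)$ for each $s$. By dominated convergence, the continuous nondecreasing
functions $h_n(t)=\P[Z(g_n(tZ)-S)]$ then converge pointwise in probability to $h$.
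Let $\tau_n$ be the smallest zero of $h_n$ in $[\frac12,2]$, or $1$ if there is none.
Then $\tau_n\cp1$, and with probability tending to one, \eqref{eq:split} gives
$\nabla L(\tau_nu,\vec\sigma_n)=h_n(\tau_n)u=0$.

\paragraph{Asymptotic normality.}
Put $e_n(s)=g_n(\tau_ns)-g(s)$, which satisfies the hypotheses of
Lemma~\ref{lem:link} with $K=2\mathsf L$. With $\theta_n=u+x/\sqrt n$, the convex
function $F_n(x)=n\tau_n^{-1}\P_n\ell_{\vec\sigma_n,\tau_n\theta_n}$ has gradient
\[
 \sqrt n\,\nabla L(\tau_n\theta_n,\vec\sigma_n)+\G_n\psi_{\theta_n}
 +\G_n[e_n(\ip{\theta_n}{X})X].
\]
For fixed $x$, the first term is $Hx+o_P(1)$, by expanding about $\tau_nu$ and using
Assumption~\ref{as:sp}. The second is $\G_n[RX]+o_P(1)$ by~\eqref{eq:var}. The third
is $o_P(1)$ by Lemma~\ref{lem:link}. Lemma~\ref{lem:convex}(b) gives
\[
 \sqrt n(\what\theta_n\sem/\tau_n-u)=-H^{-1}\G_n[RX]+o_P(1)\cd\normal(0,\Omega).
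\]
Multiplying by $\tau_n$ proves the first claim. Division by $\tau_n$ leaves the
direction unchanged, so~\eqref{eq:u} holds for $\what u_n\sem$ with $t_m=1$. The
stated covariance follows from
$\E[R^2]=m^{-2}\sum_j\E[\sigma_j\opt(Z)(1-\sigma_j\opt(Z))]$ and
$\E[D]=m^{-1}\sum_j\E[(\sigma_j\opt)'(Z)]$. \qed

\end{document}
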